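\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\nclose}[1]{\langle\!\langle#1\rangle\!\rangle}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\cl}{cl}

\title[The Cohen--Lyndon property for random groups]{The Cohen--Lyndon property for random groups: all densities below one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
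We prove that a random presentation at any density $d<\frac12$ has the Cohen--Lyndon property: the normal closure of the relators is freely generated by their conjugates over a transversal. The range of densities is optimal, and a single Schreier transversal serves for all the relators. The theorem follows from a deterministic criterion, which involves only the number of edges in boundedly many $2$-cells of the Cayley complex.

As applications, we show that the kernels of the natural maps between random groups of different densities are free, and we construct Kazhdan wreath-like products over random groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines a free basis for the group of relations of a random group. Let $G=\langle S\mid R\rangle$, let $F$ be the free group on $S$, and let $N=\nclose{R}$. The group $N$ is free, and is generated by the conjugates of the relators. When no relator is a proper power, the presentation has the \emph{Cohen--Lyndon property} if there are transversals $\mathcal T_r$ of $N$ in $F$ such that $\{uru^{-1}: r\in R,\ u\in\mathcal T_r\}$ is a basis of $N$. This is the non-abelian counterpart of the statement that the relation module $N/[N,N]$ is free on the relators, and it is considerably stronger.

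A \emph{random presentation at density $d$} has $m\geq2$ generators and $\lfloor(2m-1)^{d\ell}\rfloor$ relators, chosen independently and uniformly among the cyclically reduced words of length $\ell$. In \emph{Gromov's model}, $m$ is fixed and $\ell\to\infty$. In the \emph{$\ell$-angular model}, $\ell\geq3$ is fixed and $m\to\infty$. A property holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$. In Gromov's model the presentation is a.a.s.\ aspherical when $d<\frac12$, and the group has order at most $2$ when $d>\frac12$~\cite{Gro,Oll05}. Small-cancellation theory gives the Cohen--Lyndon property when $d<\frac16$, which leaves the question of whether it persists throughout the aspherical range. We show that it does.

\begin{theorem}[Theorem~\ref{thm:random}]\label{thm:intro}
Let $d<\frac12$. In Gromov's model and in every $\ell$-angular model, a random presentation at density $d$ a.a.s.\ has the Cohen--Lyndon property. Moreover, there is one Schreier transversal $\mathcal T$ of $N$ in $F$ such that
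$$N=\mathop{\ast}_{u\in\mathcal T,\ r\in R}\langle uru^{-1}\rangle.$$
\end{theorem}

Randomness enters the proof only through a local condition. For a set $Z$ of $2$-cells, let $E(Z)$ be the set of edges lying on their boundaries.

\begin{definition}\label{def:sparse}
A finite presentation whose relators are cyclically reduced words of length $\ell$ is \emph{$(\eta,K)$-sparse} if every set $Z$ of at most $K$ two-cells of its Cayley complex satisfies
$$|E(Z)|\geq\left(\tfrac12+\eta\right)\ell\,|Z|.$$
\end{definition}

\begin{theorem}[Theorem~\ref{thm:sparse}]\label{thm:introsparse}
For every $\eta>0$ there is $K=K(\eta)$ such that every $(\eta,K)$-sparse presentation satisfies the conclusions of Theorem~\ref{thm:intro}.
\end{theorem}

\subsection{Applications}
Killing part of a basis leaves a free group. Theorem~\ref{thm:intro} therefore describes what happens to a random group as the density increases.

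\begin{corollary}[Corollary~\ref{cor:kernels}]
Let $\langle S\mid R\rangle$ be a random presentation at density $d<\frac12$. A.a.s., for every $R'\subset R$ the kernel of $\langle S\mid R'\rangle\to\langle S\mid R\rangle$ is free.
\end{corollary}

The fact that the transversal does not depend on the relator gives a second application. By a construction of Chifan, Ioana, Osin and Sun~\cite{CIOS}, a random group at density $\frac13<d<\frac12$ is the acting group of Kazhdan wreath-like products with arbitrary $k$-generated base groups. See Corollary~\ref{cor:wreath}.

\subsection{Theorem~\ref{thm:intro} and small-cancellation theory}
Cohen and Lyndon~\cite{CL} proved their theorem for one-relator presentations and for metric small-cancellation presentations. There are versions for one-relator products of locally indicable groups~\cite{EH}, for sufficiently deep Dehn fillings~\cite{Sun}, for non-metric small-cancellation presentations~\cite{AD}, and for $C(9)$ cubical presentations~\cite{Are}. The relation with other notions of asphericity is studied in~\cite{CCH}.

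In Gromov's model the $C'(\frac16)$ condition holds for $d<\frac1{12}$ and the $C(6)$ condition holds for $d<\frac16$. To our knowledge, the Cohen--Lyndon property was not known in this model at any density above $\frac16$. Near density $\frac12$, two relators can overlap along almost their whole length. A short loop can then bound a disc that reaches far away from it, and filling the loops of a finite subcomplex may create new loops. The main task is to show that this process stops. Asphericity and hyperbolicity do not guarantee this, as Example~\ref{ex:DR} shows.

\subsection{Strategy and structure}
As in~\cite{AD,Are}, the Cohen--Lyndon property is deduced from an ordering of the relator cells. We construct the ordering by counting edges.

Section~\ref{sec:back} collects background on diagrams. In Section~\ref{sec:slice} we cut the Cayley complex along the spheres about a base vertex, and prove that the union of a geodesic segment with boundedly many $2$-cells absorbs every diagram anchored on it. The slices are tracks in the sense of Dunwoody~\cite{Dun}. The closure operation is of the kind used by Shelah and Spencer~\cite{SS} and Hrushovski~\cite{Hru}, and the comparison of edges with $2$-cells is related to the perimeter method of McCammond and Wise~\cite{MW05}. In Section~\ref{sec:together} we exhaust the Cayley complex by finite simply connected subcomplexes, and find the free edges needed to collapse each onto the previous one. Theorems~\ref{thm:introsparse} and~\ref{thm:intro} are proved in Sections~\ref{sec:CL} and~\ref{sec:random}. Section~\ref{sec:app} contains the applications, and Section~\ref{sec:final} discusses the limits of the results.

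\section{Background}\label{sec:back}

\subsection{Cayley complexes and diagrams}
The \emph{Cayley complex} $X$ of $G=\langle S\mid R\rangle$ has one $2$-cell for each pair $(g,r)\in G\times R$. We do not assume that boundary paths of $2$-cells are embedded. A \emph{side} of an edge $e$ is an occurrence of $e$ in the boundary path of a $2$-cell. An edge is \emph{free} in a set $Z$ of $2$-cells if exactly one of its sides belongs to a cell of $Z$.

A \emph{disc diagram} is a finite contractible planar $2$-complex $D$ with a combinatorial map $D\to X$. We call its $2$-cells \emph{faces}, and write $\area(D)$ for their number and $\partial D$ for the boundary path. For each edge of $D$, the number of its sides plus the number of times that $\partial D$ traverses it equals $2$. The diagram is \emph{reduced} if no edge of $D$ has two sides with the same image in $X$. Reduced spherical diagrams are defined in the same way.

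We use two standard facts. A closed path that is nullhomotopic in a subcomplex $Q\subset X$ bounds a reduced disc diagram in $Q$~\cite[\S2]{MW02}. A $2$-complex with no reduced spherical diagram is aspherical~\cite{Ger}. We also use Ollivier's form of the Gromov--Papasoglu local-to-global principle.

\begin{theorem}[{\cite{Oll07}, \cite[Theorem 60]{Oll05}}]\label{thm:ltg}
For every $\eta>0$ there is $K_0=K_0(\eta)$ with the following property. Consider a finite presentation whose relators all have the same length $\ell$. If $|\partial D|\geq2\eta\ell\area(D)$ for all reduced disc diagrams of area at most $K_0$, then $|\partial D|\geq\eta\ell\area(D)$ for all reduced disc diagrams.
\end{theorem}

\subsection{Sparse presentations}
Decreasing $\eta$ weakens Definition~\ref{def:sparse}, so we assume that $1/\eta$ is an integer and $\eta\leq\frac12$. Fix an integer $a$ with
\begin{equation}\label{eq:constants}
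a\geq14/\eta^2\qquad\text{and}\qquad a^3(1-\eta/2)^a<1,
\end{equation}
and set $K=K(\eta)=\max\{2a^3,K_0(\eta)\}$.

\begin{lemma}\label{lem:iso}
Let $X$ be the Cayley complex of an $(\eta,K)$-sparse presentation. Then every reduced disc diagram satisfies $|\partial D|\geq\eta\ell\area(D)$, and $H_2(X)=0$.
\end{lemma}

\begin{proof}
Let $D$ be a reduced disc or spherical diagram of area at most $K$. Let $Z_k$ be the set of $2$-cells of $X$ that are images of at least $k$ faces. Since $D$ is reduced, an edge of $E(Z_k)$ has at least $k$ preimages in $D$. The number of edges of $D$ is therefore at least
$$\sum_{k\geq1}|E(Z_k)|\geq\left(\tfrac12+\eta\right)\ell\sum_{k\geq1}|Z_k|=\left(\tfrac12+\eta\right)\ell\area(D).$$
This number equals $\frac12(\ell\area(D)+|\partial D|)$, so $|\partial D|\geq2\eta\ell\area(D)$. Theorem~\ref{thm:ltg} gives the first assertion.

Removing an open face from a reduced spherical diagram leaves a reduced disc diagram with boundary length $\ell$. The sphere thus has at most $1/\eta+1\leq K$ faces, which contradicts the previous paragraph. Hence $X$ is contractible.
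\end{proof}

It is convenient to have a bipartite $1$-skeleton. Replace each generator $s$ by a product $s's''$ of two new generators. This gives a presentation of the free product of $G$ with a free group, and its Cayley complex is a union of edge-disjoint copies of $X$ with every edge bisected. The new presentation is again $(\eta,K)$-sparse, so Lemma~\ref{lem:iso} holds in the bisected complex, with $2\ell$ in place of $\ell$.

\emph{Throughout Sections~\ref{sec:slice} and~\ref{sec:together}, $X$ is the bisected Cayley complex of an $(\eta,K)$-sparse presentation, and $\ell$ is the perimeter of its $2$-cells.}

\section{Slicing the Cayley complex}\label{sec:slice}

Fix a vertex $o$ of $X$. The \emph{height} $h(v)$ of a vertex is its distance from $o$ in $X^{(1)}$. The height of an edge or a $2$-cell is the largest height of its vertices. An edge of height $t$ has an \emph{upper} endpoint of height $t$ and a \emph{lower} endpoint of height $t-1$.

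Fix also a spanning tree $T$ of $X^{(1)}$ in which the path $\sigma_v$ from each vertex $v$ to $o$ is a geodesic of $X^{(1)}$. For an integer $s\leq h(v)$, possibly negative, let $\sigma_v(s)$ be the initial segment of $\sigma_v$ formed by its edges of height greater than $s$.

\subsection{Level graphs}

\begin{definition}
A \emph{$t$-arc} of a $2$-cell is a subpath of its boundary cycle whose endpoints have height $t-1$ and whose interior vertices have height at least $t$. For a subcomplex $Q\subset X$, the \emph{level graph} $\Lambda_t(Q)$ has one node for each edge of $Q$ of height $t$. Each $t$-arc of each $2$-cell of $Q$ joins the nodes given by its first and last edges. For a set $Z$ of $2$-cells, $\Lambda_t(Z)$ is the level graph of the union of these closed cells.
\end{definition}

Level graphs may have loops and multiple arcs, and these count as cycles. Each side of an edge of height $t$ is an end of exactly one $t$-arc. In particular, every $2$-cell has $\ell/2$ arcs in total, over all values of $t$.

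Pulling back heights, we define $\Lambda_t(D)$ for a disc diagram $D$ in the same way. Each component of $\Lambda_t(D)$ is one of the following:
\begin{itemize}
\item a circle;
\item a path whose two end nodes are each traversed once by $\partial D$;
\item a single node, traversed twice by $\partial D$.
\end{itemize}
If $D$ is reduced, then $\Lambda_t(D)\to\Lambda_t(X)$ is an immersion, so the image of a circle contains a cycle.

\begin{lemma}\label{lem:count}
Let $L=4a^2/\eta$ and $s\in\Z$. Let $p$ be a path of length at most $L\ell$ whose endpoints have height at most $s+L\ell$. Let $D$ be a reduced disc diagram bounded by $p$ and by geodesics from the endpoints of $p$ to $o$. Then at most $a^3$ faces of $D$ have height greater than $s$.
\end{lemma}

\begin{proof}
Let $\mathcal A_j$ be the set of faces of height greater than $j$, and let $n(j)=|\mathcal A_j|$. Call a side of a face of $\mathcal A_j$ \emph{exposed} if its edge has no other side in $\mathcal A_j$. Take the union of the closed faces in $\mathcal A_j$ and fill in its bounded complementary regions. The components of the result are reduced disc diagrams whose boundary paths run along exposed sides. By Lemma~\ref{lem:iso}, there are at least $\eta\ell\,n(j)$ exposed sides.

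Let $j=s-k\ell$ with $k\geq1$. An exposed side of height greater than $j$ lies on $\partial D$, so there are at most $(3L+2k)\ell$ of these. Every other exposed side belongs to a face of $\mathcal A_j-\mathcal A_{j+\ell}$. Thus $\eta\,n(j)\leq3L+2k+n(j)-n(j+\ell)$, that is,
$$n(j+\ell)\leq(1-\eta)\,n(j)+3L+2k.$$
Since $n$ is bounded, iterating gives
$$n(s)\leq\sum_{k\geq1}(1-\eta)^{k-1}(3L+2k)=\frac{12a^2+2}{\eta^2}\leq a^3.\qedhere$$
\end{proof}

\subsection{Closed subcomplexes}
Set $\kappa=\frac12(1+\eta)\ell$. This lies strictly between $\frac12\ell$ and $(\frac12+\eta)\ell$.

\begin{definition}
A subcomplex $C\subset X$ is \emph{closed} if every non-empty set $Z$ of at most $a^3$ two-cells, none of which lies in $C$, has more than $\kappa|Z|$ edges outside $C$.
\end{definition}

By sparsity, a single vertex is closed.

\begin{lemma}\label{lem:closure}
Let $\gamma$ be a path with $|\gamma|\leq a^2\ell$. There is a smallest closed subcomplex $\cl(\gamma)$ containing $\gamma$. It is connected, and is the union of $\gamma$ with at most $2|\gamma|/(\eta\ell)\leq a^3$ two-cells.
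\end{lemma}

\begin{proof}
Put $C_0=\gamma$. If $C_i$ is not closed, choose a set $Z$ that witnesses this and is minimal under inclusion, and let $C_{i+1}=C_i\cup Z$. Let $n_i$ be the number of $2$-cells of $C_i$. By construction, $C_i$ has at most $|\gamma|+\kappa n_i$ edges. If $n_i\leq a^3$, then $n_{i+1}\leq K$, and sparsity gives
$$\left(\tfrac12+\eta\right)\ell\,n_{i+1}\leq|\gamma|+\kappa\,n_{i+1}.$$
Hence $n_{i+1}\leq2|\gamma|/(\eta\ell)\leq a^3$. The process therefore ends at a closed subcomplex of the required size.

Suppose that $C_i$ is connected and that $C_{i+1}$ is not. Let $Z_1\subset Z$ consist of the cells outside the component containing $C_i$. They have more than $\kappa|Z_1|$ edges, none of which lies in $C_i$ or in another cell of $Z$. So $Z-Z_1$ has fewer than $\kappa|Z-Z_1|$ edges outside $C_i$. This forces $Z-Z_1$ to be non-empty and contradicts the minimality of $Z$.

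Finally, let $C'$ be a closed subcomplex containing $C_i$, and let $Z_0$ consist of the cells of $Z$ lying in $C'$. Suppose that $Z_0\neq Z$. By minimality, $Z_0$ has at least $\kappa|Z_0|$ edges outside $C_i$, and all of them lie in $C'$. Then $Z-Z_0$ has at most $\kappa|Z-Z_0|$ edges outside $C'$, a contradiction. Thus $C_{i+1}\subset C'$.
\end{proof}

\begin{definition}
A set $Z$ of $2$-cells is \emph{anchored on $C$ above $s$} if, for each $t>s$, every component of $\Lambda_t(Z)$ contains a cycle or has a node that is an edge of $C$.
\end{definition}

The next lemma is our main tool.

\begin{lemma}[Absorption]\label{lem:absorb}
Let $C$ be closed and let $Z$ be anchored on $C$ above $s$. Suppose that at most $a^3$ cells of $Z$ have height greater than $s$. Then every cell of $Z$ of height greater than $s+a\ell$ lies in $C$.
\end{lemma}

\begin{proof}
Call a node \emph{new} if it is not an edge of $C$, and an arc \emph{new} if its $2$-cell is not in $C$. For $t>s$, each component of $\Lambda_t(Z)$ has at least as many new arcs as new nodes. Indeed, if the component has a node in $C$, root a spanning tree there and assign to each new node the arc leading to its parent, which is new. Otherwise, all its nodes and arcs are new, and it contains a cycle.

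For $j\geq s$, let $Z_j$ be the set of cells of $Z$ that have height greater than $j$ and do not lie in $C$, and let $n(j)=|Z_j|$. By the previous paragraph, $Z_j$ has at most $\frac\ell2n(j)$ edges outside $C$ of height greater than $j$. Its edges of height at most $j$ belong to cells of $Z_j-Z_{j+\ell}$. Since $C$ is closed,
$$\kappa\,n(j)\leq\tfrac\ell2\,n(j)+\ell\big(n(j)-n(j+\ell)\big).$$
Thus $n(j+\ell)\leq(1-\eta/2)\,n(j)$, and $n(s+a\ell)<1$ by~\eqref{eq:constants}.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $x$ be a vertex, let $0\leq h(x)-s\leq a^2\ell$, and let $v$ be a vertex of $C=\cl(\sigma_x(s))$.
\begin{enumerate}
\item\label{it:geod} If $\sigma$ is a geodesic from $v$ to $o$, then its edges of height greater than $s+a\ell$ lie in $C$.
\item\label{it:bigon} If $D$ is a reduced disc diagram bounded by two geodesics from $v$ to $o$, then its vertices, edges and faces of height greater than $s+2a\ell$ map into $C$.
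\end{enumerate}
\end{lemma}

\begin{proof}
The complex $C$ is connected and has at most $3a^2\ell/\eta$ edges. Choose an embedded path $p$ in $C$ from $x$ to $v$. Then $|p|\leq L\ell$ and $h(x),h(v)\leq s+L\ell$, with $L$ as in Lemma~\ref{lem:count}.

For~\eqref{it:geod}, let $D$ be a reduced disc diagram bounded by $\sigma_x^{-1}p\,\sigma$, and let $Z$ be the set of images of its faces. Let $t>s$. The geodesic $\sigma$ has at most one edge of height $t$, and the other edges of $\partial D$ of that height map into $C$. So every component of $\Lambda_t(D)$ is a circle or has a node mapping into $C$. Hence $Z$ is anchored on $C$ above $s$. By Lemmas~\ref{lem:count} and~\ref{lem:absorb}, the faces of height greater than $s+a\ell$ map into $C$. An edge of $\sigma$ of height greater than $s+a\ell$ either lies on such a face, or is traversed a second time by $\partial D$, as part of $p$ or $\sigma_x(s)$. In both cases it lies in $C$.

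For~\eqref{it:bigon}, the edges of $\partial D$ of height greater than $s+a\ell$ map into $C$ by~\eqref{it:geod}. The images of the faces of $D$ are therefore anchored on $C$ above $s+a\ell$, and the same two lemmas give the assertion for faces. Every vertex or edge of $D$ lies on a face or on $\partial D$, so the rest follows.
\end{proof}

\section{Putting the Cayley complex back together}\label{sec:together}

\subsection{Hulls}
Let $e$ be an edge outside $T$, directed from its upper endpoint $v$ to its lower endpoint $u$. Both $\sigma_v$ and $e\sigma_u$ are geodesics from $v$ to $o$. Choose a reduced disc diagram $D_e$ bounded by them.

\begin{definition}
For a vertex $v$, let $\gamma_v=\sigma_v(h(v)-2a\ell)$. Let $A(v)$ be the union of $\sigma_v$, of $\cl(\gamma_v)$, and of the images of the diagrams $D_e$ for all edges $e\notin T$ with upper endpoint $v$.

Write $v\to u$ if $u$ is a vertex of $A(v)$, and let $\rightsquigarrow$ be the transitive closure of this reflexive relation. The \emph{hull} of a vertex $x$ is
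$$P(x)=\bigcup_{x\rightsquigarrow v}A(v).$$
\end{definition}

The vertices of $P(x)$ are exactly those $v$ with $x\rightsquigarrow v$, and for each of them $P(v)\subset P(x)$. Call a subcomplex \emph{rooted} if it contains $\sigma_v$ whenever it contains $v$.

\begin{lemma}\label{lem:hulls}
Every non-empty union of hulls is rooted and simply connected. Every $2$-cell $c$ of $X$ has a vertex $w(c)$ with $c\subset A(w(c))$.
\end{lemma}

\begin{proof}
A union $Y$ of hulls contains $A(v)$ for each of its vertices $v$. So $Y$ is rooted, $T\cap Y$ is a spanning tree of $Y$, and the generator of $\pi_1Y$ given by an edge $e\notin T$ is killed by $D_e$.

As a $1$-cycle, $\partial c$ is an integer combination of the cycles $\partial D_e$, where $e$ runs over the edges of $c$ outside $T$. Since $H_2(X)=0$, the $2$-chain $c$ is the same combination of the $2$-chains of the $D_e$. Thus $c$ lies in the image of one of these diagrams $D_e$, and we take $w(c)$ to be the upper endpoint of $e$.
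\end{proof}

Set $\rho=6a/\eta$.

\begin{proposition}\label{prop:finite}
Let $x$ be a vertex.
\begin{enumerate}
\item\label{it:rise} If $x\rightsquigarrow u$, then $h(u)\leq h(x)+\rho\ell$. In particular, $P(x)$ is finite.
\item\label{it:thin} At most $a^3$ two-cells of $P(x)$ have height greater than $h(x)-(\rho+4a)\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $y$ be a vertex, let $H$ be an integer with $0\leq h(y)-H\leq(a^2-3a)\ell$, and let $C=\cl(\sigma_y(H-3a\ell))$. We claim that:
\begin{itemize}
\item[($*$)] if $y=v_0\to v_1\to\dots\to v_k$ and every $v_i$ has height at least $H$, then $C$ contains all vertices and $2$-cells of $A(v_k)$ of height at least $H$.
\end{itemize}
By induction on $k$ we may assume that $v=v_k$ lies in $C$. The edges of $\gamma_v$ have height greater than $H-2a\ell$. So $\gamma_v\subset C$ by Lemma~\ref{lem:descent}\eqref{it:geod}, and $\cl(\gamma_v)\subset C$ by Lemma~\ref{lem:closure}. The remaining parts of $A(v)$ are covered by Lemma~\ref{lem:descent}. This proves ($*$).

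For~\eqref{it:rise}, take a chain from $x$ to $u$ and let $y$ be a vertex of least height on it. Apply ($*$), with $H=h(y)$, to the part of the chain after $y$. Then $u$ lies in a connected complex made of a path of height at most $h(y)$ and at most $\rho$ two-cells. Hence $h(u)\leq h(y)+\rho\ell\leq h(x)+\rho\ell$.

For~\eqref{it:thin}, put $H=h(x)-(2\rho+4a)\ell$. By~\eqref{eq:constants} we have $2\rho+4a\leq a^2-3a$. Let $c$ be a $2$-cell as in the statement, and choose a chain from $x$ to a vertex $v$ with $c\subset A(v)$. Every vertex of this chain reaches the highest vertex of $c$, so it has height greater than $H$ by~\eqref{it:rise}. By ($*$), the cell $c$ lies in $\cl(\sigma_x(H-3a\ell))$, which has at most $a^3$ two-cells.
\end{proof}

\subsection{Free edges in the right place}
We now have an exhaustion of $X$ by finite simply connected subcomplexes. To collapse each onto the previous one, we need free edges that do not belong to the smaller complex. The following proposition provides them.

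\begin{proposition}\label{prop:free}
Let $Z$ be a finite non-empty set of $2$-cells. There are a cell $c\in Z$ and an edge $e$ of $c$, with upper endpoint $v$, such that $e$ is free in $Z$ and $c\subset P(v)$.
\end{proposition}

\begin{proof}
Among the vertices $w(c)$ with $c\in Z$, choose $x$ so that $P(x)$ is maximal under inclusion. Let
$$Z'=\{c\in Z: P(w(c))=P(x)\}.$$
The cells of $Z'$ lie in $P(x)$. They have height at least $h(x)-\rho\ell$ by Proposition~\ref{prop:finite}\eqref{it:rise}, since $w(c)\rightsquigarrow x$. Let $Q$ be a minimal rooted, simply connected subcomplex of $P(x)$ containing $Z'$.

\smallskip
\emph{Step 1: a level graph of $Q$ has a tree component.}
Put $s=h(x)-(\rho+2a)\ell$. Suppose that every component of $\Lambda_t(Q)$ contains a cycle, for every $t>s$. Then the $2$-cells of $Q$ are anchored on the closed complex $\{o\}$ above $s$. By Proposition~\ref{prop:finite}\eqref{it:thin} and Lemma~\ref{lem:absorb}, $Q$ has no $2$-cell of height greater than $s+a\ell$. This is false, because $Z'\subset Q$.

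Let $t$ be the largest integer such that $\Lambda_t(Q)$ has a component $\Lambda$ that is a tree, possibly a single node. We have shown that $t$ exists and that $t>s$.

\smallskip
\emph{Step 2: the part of $Q$ above $\Lambda$.}
The upper endpoints of the nodes of $\Lambda$ lie in one component $U$ of the subgraph of $Q^{(1)}$ spanned by the vertices of height at least $t$. We claim that every edge $e'$ of $Q$ of height $t$ with upper endpoint in $U$ is a node of $\Lambda$.

Let $e$ be a node of $\Lambda$, and assume that $e\neq e'$. Join the upper endpoints of $e$ and $e'$ in $U$, and join their lower endpoints to $o$ in $T$. This gives a closed path in $Q$, which bounds a disc diagram $D$ in $Q$. The only edges of $\partial D$ of height $t$ are $e$ and $e'$, so they are the ends of a path in $\Lambda_t(D)$. This proves the claim.

Let $\mathcal U$ be the set of $2$-cells of $Q$ having a vertex in $U$. By the claim, each cell of $\mathcal U$ either has all its vertices in $U$ or has an arc in $\Lambda$.

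\smallskip
\emph{Step 3: $\mathcal U$ meets $Z'$.}
Let $Q'$ be obtained from $Q$ by deleting the vertices of $U$, together with all edges and $2$-cells incident to them. It is rooted, because $\sigma_v$ can meet $U$ only if $v\in U$.

A closed path in $Q'$ bounds a reduced disc diagram $D$ in $Q$. A component of $\Lambda_t(D)$ mapping to $\Lambda$ would have no node on $\partial D$, so it would be a circle immersed in a tree. Hence no edge of $D$ maps to a node of $\Lambda$. Since $D^{(1)}$ is connected, Step 2 shows that no vertex of $D$ maps into $U$. So $D$ is a diagram in $Q'$, and $Q'$ is simply connected. By the minimality of $Q$, the complex $Q'$ does not contain $Z'$.

\smallskip
\emph{Step 4: $\mathcal U\subset P(v)$ for every vertex $v$ of $U$.}
The path $\sigma_v$ passes through a vertex of $U$ of height $t$, so we may assume that $h(v)=t$. The first edge of $\gamma_v$ is then a node of $\Lambda$. We will show that $\mathcal U\subset\cl(\gamma_v)$.

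Let $\alpha$ be an arc of $\Lambda$, viewed as a path from $u$ to $u'$. Choose a reduced disc diagram $D_\alpha$ in $Q$ bounded by $\sigma_u^{-1}\alpha\,\sigma_{u'}$. The only edges of $\partial D_\alpha$ of height $t$ are the first and last edges of $\alpha$, which are distinct because $\Lambda$ has no loops. They are joined by a path in $\Lambda_t(D_\alpha)$. This path immerses in the tree $\Lambda$, so its image is the single arc $\alpha$. In particular, the $2$-cell carrying $\alpha$ lies in the image of $D_\alpha$.

Let $Z^*$ consist of $\mathcal U$ and the images of the faces of all the $D_\alpha$. We claim that $Z^*$ is anchored on $\cl(\gamma_v)$ above $t-2a\ell$. Let $i>t-2a\ell$, and let $\beta$ be an $i$-arc of a cell $c\in Z^*$.

Suppose first that $i\geq t$ and that the interior vertices of $\beta$ lie in $U$. The same then holds for every arc in the component of $\Lambda_i(Q)$ containing $\beta$, so this whole component lies in $\Lambda_i(Z^*)$. If $i>t$, it contains a cycle by the choice of $t$. If $i=t$, it is $\Lambda$, and contains an edge of $\gamma_v$.

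In every other case $c$ has a vertex outside $U$, and so lies in the image of some $D_\alpha$. Lift $\beta$ to $\Lambda_i(D_\alpha)$. If the lift lies on a circle, then the component of $\beta$ contains a cycle. Otherwise it lies on a path ending on $\partial D_\alpha$. If $i\geq t$, this path would end on $\alpha$, and we would be in the first case. So $i<t$, and the path ends at the edges of height $i$ of $\sigma_u$ and $\sigma_{u'}$.

For a node $e$ of $\Lambda$, let $\lambda(e)$ be the edge of height $i$ on the path in $T$ from the lower endpoint of $e$ to $o$. We have just seen that the component of $\beta$ contains some $\lambda(e)$. If $e$ and $e'$ are joined by an arc $\alpha'$ of $\Lambda$, then the diagram $D_{\alpha'}$ shows that $\lambda(e)$ and $\lambda(e')$ are equal or are joined in $\Lambda_i(Z^*)$. As $\Lambda$ is connected, the component of $\beta$ contains all the $\lambda(e)$. One of them is an edge of $\gamma_v$. This proves the claim.

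Now $Z^*\subset P(x)$ and $t-2a\ell>h(x)-(\rho+4a)\ell$. By Proposition~\ref{prop:finite}\eqref{it:thin} and Lemma~\ref{lem:absorb}, every cell of $Z^*$ of height greater than $t-a\ell$ lies in $\cl(\gamma_v)$. This includes all of $\mathcal U$.

\smallskip
\emph{Step 5: the free edge.}
The set $Z''=Z'\cap\mathcal U$ is non-empty by Step 3. If some cell of $Z''$ has an arc in $\Lambda$, let $e$ be a leaf of the forest formed by all such arcs. Otherwise the cells of $Z''$ have all their vertices in $U$. There are at most $a^3$ of them, so $|E(Z'')|>\frac\ell2|Z''|$ by sparsity, and we let $e$ be an edge with only one side in $Z''$. In both cases $e$ is free in $Z''$ and its upper endpoint $v$ lies in $U$. Let $c\in Z''$ be the cell containing $e$. By Step 4, $c\subset P(v)$.

It remains to see that $e$ is free in $Z$. If $c'\in Z$ contains $e$, then $w(c')\to v\rightsquigarrow w(c)$. So $P(w(c'))\supset P(x)$, and $c'\in Z'$ by the choice of $x$. Since $c'$ has the vertex $v\in U$, it belongs to $Z''$.
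\end{proof}

\section{The Cohen--Lyndon property for sparse presentations}\label{sec:CL}

\begin{theorem}\label{thm:sparse}
Let $\langle S\mid R\rangle$ be an $(\eta,K(\eta))$-sparse presentation. The $2$-cells of its Cayley complex can be listed as $c_1,c_2,\dots$, with an edge $e_i$ chosen on each $c_i$, so that:
\begin{enumerate}
\item\label{it:tri} $e_i$ occurs exactly once in $\partial c_i$, and does not occur in $\partial c_j$ for $j<i$;
\item\label{it:tree} the edges other than the $e_i$ form a spanning tree.
\end{enumerate}
If $\mathcal T$ is the Schreier transversal given by this tree, then $\{uru^{-1}:u\in\mathcal T,\ r\in R\}$ is a basis of $N$.
\end{theorem}

\begin{proof}
We first work in the bisected complex $X$. List its vertices as $x_1,x_2,\dots$, and put $Y_0=\{o\}$ and $Y_n=P(x_1)\cup\dots\cup P(x_n)$. By Lemma~\ref{lem:hulls} and Proposition~\ref{prop:finite}, these complexes are finite and simply connected, and their union is $X$.

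Let $Z$ be a non-empty set of $2$-cells lying in $Y_n$ but not in $Y_{n-1}$, and let $c$, $e$ and $v$ be given by Proposition~\ref{prop:free}. The edge $e$ does not lie in $Y_{n-1}$, since otherwise $c\subset P(v)\subset Y_{n-1}$. Apply this to the set of all such $2$-cells, place $c$ last, remove it, and repeat. Concatenating the resulting lists for $n=1,2,\dots$ gives~\eqref{it:tri}. Moreover, $e_i\subset Y_n$ if and only if $c_i\subset Y_n$.

Let $T'$ be the graph obtained from $X^{(1)}$ by deleting the open edges $e_i$. Removing the pairs $(c_i,e_i)$ in decreasing order collapses $Y_n$ onto $T'\cap Y_n$. This graph is therefore a tree containing every vertex of $Y_n$, which gives~\eqref{it:tree}.

The two halves of an original edge occur equally often in the boundary of each $2$-cell. By~\eqref{it:tri}, the $e_i$ are thus halves of distinct original edges. Deleting the other halves from $T'$ gives~\eqref{it:tri} and~\eqref{it:tree} for the Cayley complex itself.

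Identify $N$ with the fundamental group of the Cayley graph, based at the identity. It has a basis $y_1,y_2,\dots$, where $y_i$ is the loop that crosses $e_i$ once and otherwise runs in the tree. Suppose that $c_i$ corresponds to $(g,r)$, let $u\in\mathcal T$ represent $g$, and put $z_i=uru^{-1}$. By~\eqref{it:tri},
$$z_i=p_i\,y_i^{\pm1}\,p_i'\qquad\text{with }p_i,p_i'\in\langle y_1,\dots,y_{i-1}\rangle.$$
By induction, $z_1,\dots,z_k$ is a basis of $\langle y_1,\dots,y_k\rangle$ for every $k$. Hence the $z_i$ form a basis of $N$.
\end{proof}

\section{Random presentations}\label{sec:random}

It remains to check that random presentations are sparse. This is a form of Odrzyg\'o\'zd\'z's non-planar isoperimetric inequality~\cite{Odr}; see also~\cite{MP}. The counting argument goes back to Ollivier~\cite{Oll05}. We give a proof because we need the statement with no restriction on how the cells intersect. For Gromov's model we use the following theorem.

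\begin{theorem}[{\cite{Oll07}, \cite[Theorem 13]{Oll05}}]\label{thm:ollivier}
Let $d<\frac12$ and $\varepsilon>0$. In Gromov's model at density $d$, a.a.s.\ every reduced disc diagram satisfies $|\partial D|\geq(1-2d-\varepsilon)\ell\area(D)$.
\end{theorem}

\begin{proposition}\label{prop:random}
Let $d<\frac12$, let $\eta=(1-2d)/4$, and let $K\geq1$. In either model, a random presentation at density $d$ is a.a.s.\ $(\eta,K)$-sparse.
\end{proposition}

\begin{proof}
Let $Z$ be a set of at most $K$ two-cells. Its \emph{pattern} consists of the unlabelled graph $\Theta$ formed by $E(Z)$, the based boundary paths of the cells in $\Theta$, and the partition of these paths according to the index of their relator. We first count patterns up to isomorphism.

If $\ell$ is fixed, there are boundedly many. In Gromov's model, Theorem~\ref{thm:ollivier} allows us to assume that $\Theta$ has girth at least $\eta\ell$. We show that there are then $\ell^{O(1)}$ patterns, where the implied constants depend only on $K$ and $\eta$.

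Let $b=\lfloor\eta\ell/10\rfloor$, with $\ell$ large. Choose a maximal set $V$ of vertices at pairwise distance greater than $2b$ in $\Theta$. All vertices of $\Theta$ have degree at least $2$, so the disjoint balls of radius $b$ about $V$ have at least $b$ edges each. Thus $|V|\leq K\ell/b=O(1)$. There is a spanning forest of $\Theta$ made of trees of depth at most $2b$ rooted at the points of $V$. Since the girth exceeds $8b+2$, no edge outside the forest joins a tree to itself, and no two join the same pair of trees. Hence $\Theta$ has bounded first Betti number, and is a subdivision of one of $O(1)$ graphs. This leaves $\ell^{O(1)}$ choices for $\Theta$. By the girth bound, an immersed closed path of length $\ell$ is determined by its positions at the multiples of $b$, so there are $\ell^{O(1)}$ choices for the paths too.

Now fix the pattern of a set $Z$ with $|E(Z)|<(\frac12+\eta)\ell|Z|$. Note that $\frac12+\eta=1-d-\eta$. Number the relators involved as $r_1,\dots,r_k$, so that their multiplicities satisfy $m_1\geq\dots\geq m_k$. Give a side the \emph{address} $(i,p)$ if it corresponds to the $p$th letter of $r_i$. Distinct sides of one edge have distinct addresses, since a $2$-cell of the Cayley complex is determined by its relator and the edge in any one position. Order the addresses lexicographically. Call an address \emph{initial} if it is the least address on each of the edges where it occurs, and let $f_i$ be the number of initial addresses of the form $(i,p)$. Then
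$$\sum_i m_if_i\leq|E(Z)|<(1-d-\eta)\ell\sum_i m_i.$$
Since the $m_i$ are non-increasing, summation by parts gives an index $j\geq1$ with
$$f_1+\dots+f_j<(1-d-\eta)\ell j.$$

Put $q=2m-1$. The letter at a non-initial address is determined by an earlier letter. So at most $2^jq^{f_1+\dots+f_j}$ tuples of reduced words can serve as $(r_1,\dots,r_j)$. There are at least $q^\ell/2$ cyclically reduced words of length $\ell$, so a given tuple occurs among the relators, with distinct indices, with probability at most $(2q^{(d-1)\ell})^j$. The pattern therefore occurs with probability at most $4^Kq^{-\eta\ell}$. In either model, the sum of these bounds over all patterns tends to $0$.
\end{proof}

Combining Proposition~\ref{prop:random} with Theorem~\ref{thm:sparse}, we obtain the main result.

\begin{theorem}\label{thm:random}
Let $d<\frac12$. In Gromov's model and in every $\ell$-angular model at density $d$, a.a.s.\ there is a Schreier transversal $\mathcal T$ of $N$ in $F$ such that $\{uru^{-1}:u\in\mathcal T,\ r\in R\}$ is a basis of $N$. \qed
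\end{theorem}

\section{Some applications}\label{sec:app}

\subsection{Deleting relators and raising them to powers}

\begin{corollary}\label{cor:kernels}
Let $G=\langle S\mid R\rangle$ be a random presentation at density $d<\frac12$, in either model. A.a.s., for every family of integers $n_r\geq0$,
$$\ker\big(\langle S\mid r^{n_r},\ r\in R\rangle\to G\big)\cong\mathop{\ast}_{(g,r)\in G\times R}\Z/n_r\Z.$$
In particular, the kernel of $\langle S\mid R'\rangle\to G$ is free for every $R'\subset R$.
\end{corollary}

\begin{proof}
Since $F=N\mathcal T$, the normal closure in $F$ of the elements $r^{n_r}$ equals the normal closure in $N$ of the elements $(uru^{-1})^{n_r}$ with $u\in\mathcal T$. These are powers of the members of a basis. For the last assertion, take $n_r=1$ for $r\in R'$ and $n_r=0$ otherwise.
\end{proof}

\subsection{Wreath-like products}
Following~\cite{CIOS}, a \emph{wreath-like product} of groups $B$ and $G$ is an extension
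$$1\to\bigoplus_{g\in G}B_g\to W\xrightarrow{\ \pi\ }G\to1$$
in which $B_g\cong B$ and $wB_gw^{-1}=B_{\pi(w)g}$ for all $g\in G$ and $w\in W$.

\begin{corollary}\label{cor:wreath}
Let $k\geq1$, and let $G$ be a random group in Gromov's model at density $\frac13<d<\frac12$. A.a.s., for every $k$-generated group $B$ there is a wreath-like product of $B$ and $G$ with Kazhdan's property \textup{(T)}.
\end{corollary}

\begin{proof}
We use the passage from Cohen--Lyndon subgroups to wreath-like products introduced in~\cite{CIOS}. Fix $\frac13<d'<d$, and let $R'$ consist of the first $\lfloor(2m-1)^{d'\ell}\rfloor$ relators. Random groups at density greater than $\frac13$ a.a.s.\ have property (T)~\cite{Zuk,KK,Ash}, so this holds for $\langle S\mid R'\rangle$.

By Theorem~\ref{thm:random}, the subgroup $H=\langle R\rangle$ is free on $R$, and $N$ is the free product of the groups $H_u=uHu^{-1}$ with $u\in\mathcal T$. Choose an epimorphism $\phi\colon H\to B$ that kills $R'$. Applying it to each factor gives an epimorphism $N\to\bigoplus_{u\in\mathcal T}B$. Its kernel $M$ is generated by the $F$-conjugates of $\ker\phi$ and by the subgroups $[nH_un^{-1},n'H_{u'}n'^{-1}]$ with $n,n'\in N$ and $u\neq u'$.

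Conjugation by $F$ permutes the $N$-conjugacy classes of the $H_u$ according to left multiplication in $G$. Hence $M$ is normal in $F$, and $W=F/M$ is a wreath-like product of $B$ and $G$. It is a quotient of $\langle S\mid R'\rangle$, so it has property (T).
\end{proof}

\section{Final comments}\label{sec:final}

\subsection{Above density one half}
In Gromov's model at density $d>\frac12$, a.a.s.\ $N$ has index at most $2$ in $F$, and so has rank at most $2m-1$. The relators represent unboundedly many conjugacy classes, so the Cohen--Lyndon property fails. The bound $\frac12$ in Theorem~\ref{thm:intro} is therefore sharp.

\subsection{Asphericity is not enough}
The next example shows that Theorem~\ref{thm:intro} does not follow formally from hyperbolicity and the absence of reduced spherical diagrams. We write $[g,g']=gg'g^{-1}g'^{-1}$.

\begin{example}\label{ex:DR}
Let $r=x^{-1}[txt^{-1},y]$, and consider the presentation $\langle t,x,y\mid y,r\rangle$ of $\Z$. Its Cayley complex is a line with loops $x_n$ and $y_n$ at the $n$th vertex. It has a $2$-cell bounded by each $y_n$, and $2$-cells $c_n$ labelled by $r$. The loop $x_n$ occurs once in $c_n$, twice in $c_{n-1}$, and nowhere else. So every finite non-empty set of $2$-cells has a free edge: take $x_n$ for the least $n$ such that $c_n$ is in the set, or any of the relevant $y_n$ if there is no such $n$. In particular, there is no reduced spherical diagram.

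If the presentation had the Cohen--Lyndon property, then $N/\nclose{r}$ would be free, as in Corollary~\ref{cor:kernels}. In this group the elements $x_n=t^nxt^{-n}$ and $y_n=t^nyt^{-n}$ satisfy $x_n=[x_{n+1},y_n]$. Thus $x$ lies in every term of the lower central series. But $x$ is non-trivial, since $r$ is killed by the map to the symmetric group $S_3$ sending $x$ to $(1\,2\,3)$ and both $t$ and $y$ to $(1\,2)$. This contradicts the residual nilpotence of free groups.
\end{example}

\subsection{Two problems}
The edges found in Proposition~\ref{prop:free} may lie in the geodesic tree $T$, so our proof does not give a geodesic transversal.

\begin{prob}
At which densities can the transversal in Theorem~\ref{thm:intro} be chosen to consist of geodesic words?
\end{prob}

Our edge count also uses that the relators are attached to a graph.

\begin{prob}
Do random quotients of a torsion-free hyperbolic group have the Cohen--Lyndon property at all densities below the critical one?
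\end{prob}

\begin{thebibliography}{MW05}

\bibitem[Are]{Are} M.~Arenas, \emph{Asphericity of cubical presentations: the general case}, arXiv:2410.16390.

\bibitem[AD]{AD} M.~Arenas and K.~Duda, \emph{The Cohen--Lyndon property in non-metric small-cancellation}, preprint.

\bibitem[Ash]{Ash} C.~J.~Ashcroft, \emph{Property (T) in density-type models of random groups}, preprint, 2021.

\bibitem[CIOS]{CIOS} I.~Chifan, A.~Ioana, D.~Osin and B.~Sun, \emph{Wreath-like products of groups and their von Neumann algebras I: $W^*$-superrigidity}, Ann. of Math. 198 (2023).

\bibitem[CCH]{CCH} I.~M.~Chiswell, D.~J.~Collins and J.~Huebschmann, \emph{Aspherical group presentations}, Math. Z. 178 (1981).

\bibitem[CL]{CL} D.~E.~Cohen and R.~C.~Lyndon, \emph{Free bases for normal subgroups of free groups}, Trans. Amer. Math. Soc. 108 (1963).

\bibitem[Dun]{Dun} M.~J.~Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. 81 (1985).

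\bibitem[EH]{EH} M.~Edjvet and J.~Howie, \emph{A Cohen--Lyndon theorem for free products of locally indicable groups}, J. Pure Appl. Algebra 45 (1987).

\bibitem[Ger]{Ger} S.~M.~Gersten, \emph{Reducible diagrams and equations over groups}, in Essays in group theory, MSRI Publ. 8, Springer, 1987.

\bibitem[Gro]{Gro} M.~Gromov, \emph{Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser. 182, 1993.

\bibitem[Hru]{Hru} E.~Hrushovski, \emph{A new strongly minimal set}, Ann. Pure Appl. Logic 62 (1993).

\bibitem[KK]{KK} M.~Kotowski and M.~Kotowski, \emph{Random groups and property (T): \.Zuk's theorem revisited}, J. London Math. Soc. 88 (2013).

\bibitem[MP]{MP} J.~M.~Mackay and P.~Przytycki, \emph{Balanced walls for random groups}, Michigan Math. J. 64 (2015).

\bibitem[MW02]{MW02} J.~P.~McCammond and D.~T.~Wise, \emph{Fans and ladders in small cancellation theory}, Proc. London Math. Soc. 84 (2002).

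\bibitem[MW05]{MW05} J.~P.~McCammond and D.~T.~Wise, \emph{Coherence, local quasiconvexity, and the perimeter of $2$-complexes}, Geom. Funct. Anal. 15 (2005).

\bibitem[Odr]{Odr} T.~Odrzyg\'o\'zd\'z, \emph{Nonplanar isoperimetric inequality for random groups}, preprint.

\bibitem[Oll05]{Oll05} Y.~Ollivier, \emph{A January 2005 invitation to random groups}, Ensaios Matem\'aticos 10, 2005.

\bibitem[Oll07]{Oll07} Y.~Ollivier, \emph{Some small cancellation properties of random groups}, Internat. J. Algebra Comput. 17 (2007).

\bibitem[SS]{SS} S.~Shelah and J.~Spencer, \emph{Zero-one laws for sparse random graphs}, J. Amer. Math. Soc. 1 (1988).

\bibitem[Sun]{Sun} B.~Sun, \emph{Cohomology of group theoretic Dehn fillings I: Cohen--Lyndon type theorems}, J. Algebra 542 (2020).

\bibitem[\.Zuk]{Zuk} A.~\.Zuk, \emph{Property (T) and Kazhdan constants for discrete groups}, Geom. Funct. Anal. 13 (2003).

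\end{thebibliography}
\end{document}
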